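# THE SHARP INTEGRABILITY CONDITION FOR ALMOST SURE FOURIER ESTIMATION OF MULTIVARIATE VOLATILITY

Claude

*Autonomous unpublished manuscript*

The formula of Malliavin and Mancino expresses the Fourier coefficients of the co-volatility as a Bohr convolution product, which converges in probability. We determine how much integrability makes it converge almost surely. It is enough that the paths of the spot variance belong to $L\log\log\log\log L$. No moments are required, jumps are allowed, and the convergence is uniform over frequencies up to any multiple of the cut-off. The condition is sharp: under any weaker Orlicz condition there is an Itô integral whose Bohr product diverges almost surely at every frequency. We deduce strong consistency of the Fourier estimator simultaneously for all asynchronous sampling schemes of sufficiently small mesh. For continuous prices we also obtain almost sure rates with optimal exponent.

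*AMS subject classifications.* Primary 62G05, 60F15, 42A38; secondary 60G44, 62P20.

*Key words and phrases.* Semi-martingale, co-volatility, Bohr convolution, almost sure convergence, maximal inequality, asynchronous observations.

**1. Introduction.** Volatility has to be measured from the one price trajectory that the market provides. It is therefore important to know whether a reconstruction formula holds along almost every trajectory, or only in probability.

Consider log-prices $dp=b\,dt+\sigma\,dW$ on $[0,2\pi]$, with volatility matrix $\Sigma=\sigma\sigma^{\top}$. The Fourier method of Malliavin and Mancino [12, 13] rests on the identity

$$
\int_0^{2\pi}e^{-\mathrm ikt}\Sigma^{ij}(t)\,dt=\lim_{N\to\infty}\frac1{2N+1}\sum_{|s|\le N}\int_0^{2\pi}e^{-\mathrm ist}dp^i_t\int_0^{2\pi}e^{-\mathrm i(k-s)t}dp^j_t. \tag{1}
$$

Their main result, Theorem 2.1 of [13], gives (1) in probability when $E\int(|b|^2+|\sigma|^4)\,dt<\infty$. For arbitrary semi-martingales, Dzhaparidze and Spreij [6] had already characterized the quadratic variation as a limit in probability of averaged periodograms. Limit distributions of the Fourier estimator are studied in [1, 2, 14], and a jump-robust variant in [3].

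The strongest almost sure result known to us is due to Espinosa González and Treviño-Aguilar [7]. For one asset they prove that (1) holds almost surely if $\sigma$ is continuous and $E\int|\sigma|^h\,dt<\infty$, where their constraints on the exponents force $h>8$. They obtain every polynomial rate slower than $N^{-1/2}$ when $h$ is large enough, and they treat jumps under further integrability assumptions. Three questions remain.

The *first* is how much integrability is really needed. We show that the threshold is

$$
\int_0^{2\pi}\sigma_t^2\,\mathrm{Log}_4(\sigma_t^2)\,dt<\infty\quad\text{a.s.},
$$

where $\mathrm{Log}\,x:=\max(1,\log x)$ and $\mathrm{Log}_r$ is the $r$-fold iterate of $\mathrm{Log}$. This condition is sufficient, its analogue is sufficient in the presence of jumps, and no weaker condition of the form $\int\Phi(\sigma^2)\,dt<\infty$ is.

*Second*, trades are asynchronous and their times may depend on the prices, whereas [1, 13] take the times independent of the prices. We prove strong consistency under the mesh condition of [13], with one exceptional null set for all choices of observation times.

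*Third*, one may ask for the speed of convergence. If the paths of $\Sigma$ lie in $L^q$ with $1<q\le2$, the almost sure error is $O(N^{-(1-1/q)}\log N)$, and the exponent is optimal. In particular the original hypothesis of [13] already gives $O(N^{-1/2}\log N)$.

Our arguments have antecedents in the study of quadratic sums along partitions. Dudley [5] proved almost sure convergence for Brownian motion when the $n$th mesh is $o(1/\log n)$, and this is best possible [8]. Monroe [15] constructed a continuous martingale whose quadratic sums along a refining sequence are unbounded. Our counterexample is a quantitative Fourier counterpart of his. Maximizing over all partitions costs a double logarithm, as shown by Taylor [17] for Brownian motion and by Qian [16] and Lewko and Lewko [11] for random walks. We combine a union bound in the manner of [5] with a covering argument in the manner of [11, 17]. The result is a martingale inequality for the maximum over $L$ partitions, of sharp order $\mathrm{Log}_3L$. The cut-offs up to $N$ involve about $\log N$ dyadic partitions, which accounts for the fourth logarithm.

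Section 2 states the main theorem and its converse. Section 3 deals with discrete observations and Section 4 with rates. Conclusions are drawn in Section 5, and the proofs are collected in Section 6.

**2. Almost sure co-volatility computation.** We work with a filtration $(\mathcal G_t)$ satisfying the usual conditions. As the statements involve the assets in pairs, we consider two log-prices $p^1,p^2$ and assume the following.

**(L)** For $i=1,2$, $p^i=A^i+M^i$, where $A^i$ is adapted and càdlàg of finite variation, and $M^i$ is a locally square integrable martingale with $M^i_0=0$. Moreover $\langle M^i\rangle_t=\int_0^tv^i_u\,du$ for a predictable $v^i$ with values in $[0,\infty)$, and

$$
\int_0^{2\pi}v^i_t\,\mathrm{Log}_4(v^i_t)\,dt<\infty\quad\text{a.s.}
$$

For continuous Itô processes $v^i=\Sigma^{ii}$. For an Itô semi-martingale with jump compensator $F_t(dx)\,dt$ one may take $v^i_t=\Sigma^{ii}(t)+\int_{|x|\le1}x_i^2\,F_t(dx)$. Thus every Lévy process satisfies (L).

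For a bounded Borel function $X$ on $[0,2\pi]$ and $s\in\mathbf Z$, set

$$
\widehat X(s):=X_{2\pi}-X_0+\mathrm is\int_0^{2\pi}e^{-\mathrm ist}X_t\,dt. \tag{2}
$$

For a semi-martingale this equals $\int_{(0,2\pi]}e^{-\mathrm ist}dX_t$. For real $X,Y$ and $N\ge1$ define

$$
Q_N(X,Y)(k):=\frac1{2N+1}\sum_{|s|\le N}\widehat X(s)\widehat Y(k-s),\qquad \|X\|_N^2:=\frac1{2N+1}\sum_{|s|\le N}|\widehat X(s)|^2,
$$

so that $\|X\|_N^2=Q_N(X,X)(0)$. For semi-martingales the error of the Bohr product is

$$
R_N(X,Y)(k):=Q_N(X,Y)(k)-\int_{(0,2\pi]}e^{-\mathrm ikt}\,d[X,Y]_t .
$$

THEOREM 2.1. *Assume* (L). *Then almost surely, for $i,j=1,2$ and every $c>0$,*

$$
\lim_{N\to\infty}\ \max_{|k|\le cN}|R_N(p^i,p^j)(k)|=0 .
$$

*In particular, for continuous Itô processes satisfying* (L), *formula* (1) *holds almost surely for every $k$.*

THEOREM 2.2. *Let $\Phi:[0,\infty)\to[0,\infty)$ be Borel, with $\Phi(0)=0$ and*

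$$
\liminf_{x\to\infty}\frac{\Phi(x)}{x\,\mathrm{Log}_4x}=0. \tag{3}
$$

*In the filtration of a Brownian motion $W$ there is a predictable process $\sigma$ with $\int_0^{2\pi}(\sigma_t^2+\Phi(\sigma_t^2))\,dt\le1$ such that $p=\int\sigma\,dW$ satisfies, almost surely,*

$$
\limsup_{N\to\infty}|Q_N(p,p)(k)|=\infty\qquad\text{for every }k\in\mathbf Z .
$$

The proof of Theorem 2.1 passes from frequencies to partitions. For a partition $\mathcal S=\{0=t_0<\dots<t_r=2\pi\}$ let

$$
V_{\mathcal S}(X):=\sum_{l<r}\ \sup_{t_l\le t\le t_{l+1}}|X_t-X_{t_l}|^2 .
$$

Its square root is a seminorm. We write $V_n$ when $\mathcal S$ consists of $2^n$ equal intervals, and $V^*:=\sup_{n\ge0}V_n$. Let $n(N)$ be the least integer $n$ with $2^n\ge2N+1$.

LEMMA 2.3. *Every càdlàg function $X$ satisfies $\|X\|_N^2\le36\,V_{n(N)}(X)$.*

THEOREM 2.4. *There is an absolute constant $C$ such that, for every square integrable càdlàg martingale $M$ with $M_0=0$ and all deterministic partitions $\mathcal S_1,\dots,\mathcal S_L$,*

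$$
E\Big[\max_{l\le L}V_{\mathcal S_l}(M)\Big]\le C\,\mathrm{Log}_3(L)\,E[M_{2\pi}^2].
$$

The order $\mathrm{Log}_3L$ cannot be lowered, even for dyadic partitions (Remark 6.2).

The difficulty in Theorem 2.2 is that $\sigma$ must be adapted, while a partition with a large quadratic sum can only be recognized afterwards. The next lemma resolves it. For $K=2^d$ and $g\in\mathbf R^K$, let $U_d(g)$ be the maximum of $\sum_J(\sum_{i\in J}g_i)^2$ over all partitions of $\{1,\dots,K\}$ into dyadic blocks $J$.

LEMMA 2.5. *There are an integer $\Theta_d<2^K$ and Borel functions*

$$
\ell_i=\ell_i(g_1,\dots,g_i)\in\{1,\dots,\Theta_d-1\}\quad(1\le i<K),\qquad \theta=\theta(g)\in\{0,\dots,\Theta_d-1\},
$$

*such that cutting between $i$ and $i+1$ exactly when $\ell_i\le\theta$ gives a partition attaining $U_d(g)$.*

In the construction, the labels $\ell_i$ prescribe the pauses between short bursts of volatility, and $\theta$ selects the cut-off $N$.

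For a single asset, Theorems 2.1 and 2.2 give the following characterization.

COROLLARY 2.6. *Let $\Phi:[0,\infty)\to[0,\infty)$ be Borel with $\Phi(0)=0$, and fix $k\in\mathbf Z$. Formula* (1) *holds almost surely for every scalar Itô process with $\int_0^{2\pi}\Phi(\sigma_t^2)\,dt<\infty$ a.s. if and only if* (3) *fails.*

**3. Strong consistency of the Fourier estimator.** Let $p^1$ be observed on a partition $\mathcal S$ and $p^2$ on a partition $\mathcal T$. Denote by $\rho$ the larger of the two meshes. For $\mathcal S=\{t_l\}$ put $X^{\mathcal S}_0:=X_0$ and $X^{\mathcal S}_t:=X_{t_{l+1}}$ on $(t_l,t_{l+1}]$. Summation by parts in (2) gives

$$
\widehat{X^{\mathcal S}}(s)=\sum_le^{-\mathrm ist_l}(X_{t_{l+1}}-X_{t_l}).
$$

Hence the estimator of [13] for the $k$th Fourier coefficient of the co-volatility is

$$
\alpha_k(N,\mathcal S,\mathcal T):=\frac1{2\pi}Q_N\big((p^1)^{\mathcal S},(p^2)^{\mathcal T}\big)(k).
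$$

The discretization error admits a deterministic bound.

LEMMA 3.1. *If $X$ is càdlàg and $\mathcal S$ has mesh at most $\rho$, then $\|X^{\mathcal S}-X\|_N^2\le18\pi N\rho\,V^*(X)$.*

THEOREM 3.2. *Assume* (L) *and let $c>0$. There is an almost surely finite random variable $\Gamma$ such that, simultaneously for all $N,\mathcal S,\mathcal T$ with $N\rho\le1$,*

$$
\max_{|k|\le cN}\big|2\pi\alpha_k(N,\mathcal S,\mathcal T)-Q_N(p^1,p^2)(k)\big|\le\Gamma\sqrt{N\rho}. \tag{4}
$$

*Consequently, outside a single null set, whenever $N\to\infty$ and $N\rho\to0$,*

$$
\max_{|k|\le cN}\Big|\alpha_k(N,\mathcal S,\mathcal T)-\frac1{2\pi}\int_{(0,2\pi]}e^{-\mathrm ikt}\,d[p^1,p^2]_t\Big|\to0 .
$$

The observation times may therefore depend on the whole price path, including its future. The case $k=0$ gives strong consistency for the integrated co-volatility. The condition $N\rho\to0$ cannot be dropped in general, since asynchronicity produces a bias when $N\rho$ has a positive limit [2].

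**4. Rate of convergence.** In this section $dp=b\,dt+\sigma\,dW$. We fix $1<q\le2$, put $\gamma:=1-1/q$, and assume

$$
\int_0^{2\pi}\big(|b_t|^2+|\sigma_t|^{2q}\big)\,dt<\infty\quad\text{a.s.} \tag{5}
$$

This implies (L). The hypothesis of [13] implies (5) with $q=2$.

THEOREM 4.1. *Under* (5), *for $i,j=1,2$ and every $r>0$, almost surely*

$$
\max_{|k|\le N^r}|R_N(p^i,p^j)(k)|=O(N^{-\gamma}\log N).
$$

REMARK 4.2. The exponent $\gamma$ is optimal. Take $b=0$ and $\sigma_t^2=t^{-a}$ with $0<a<1/q$. By (7) below, $R_N(p,p)(0)$ is a double Wiener integral. Restricting its kernel to $[0,1/(2N)]^2$ shows that its variance is at least a constant times $N^{-2(1-a)}$. Its fourth moment is at most $15$ times its squared variance. By the Paley–Zygmund inequality, its modulus exceeds a constant times $N^{-(1-a)}$ with probability bounded away from zero. Finally, $1-a$ can be arbitrarily close to $\gamma$.

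The instantaneous co-volatility is estimated by a Fejér sum with its own cut-off $m$:

$$
\widehat\Sigma^{12}(t):=\sum_{|k|<m}\Big(1-\frac{|k|}m\Big)\alpha_k(N,\mathcal S,\mathcal T)e^{\mathrm ikt}.
$$

For $m\le N$ and $N\rho\le1$, Theorems 3.2 and 4.1 show that it differs from the Fejér mean of $\Sigma^{12}$ by $O(mN^{-\gamma}\log N+m\sqrt{N\rho})$, uniformly in $t$. The theorems of Fejér and Lebesgue then give the following.

COROLLARY 4.3. *Assume* (5). *Outside a single null set the following holds whenever $m,N\to\infty$ and $m(N^{-\gamma}\log N+\sqrt{N\rho})\to0$. The function $\widehat\Sigma^{12}$ converges to $\Sigma^{12}$ almost everywhere, and locally uniformly on every open subinterval of $(0,2\pi)$ on which $\Sigma^{12}$ is continuous.*

**5. Conclusions.** The Bohr convolution formula holds almost surely as soon as the spot variance has paths in $L\,\mathrm{Log}_4L$, and no larger Orlicz class has this property. The same hypothesis covers jumps and price-dependent asynchronous sampling. Our rates concern continuous prices only, and we do not claim that their logarithmic factor is optimal. Microstructure noise has not been considered.

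**6. Proofs.** The letter $C$ denotes a constant that may change from line to line. We begin with four standard facts.

The kernel $D_N(t):=(2N+1)^{-1}\sum_{|s|\le N}e^{\mathrm ist}$ satisfies

$$
|D_N|\le1,\quad \int_0^{2\pi}D_N^2=\frac{2\pi}{2N+1},\quad |1-D_N(t)|\le N|t|,\quad |D_N(t)|\le\frac2{N|t|}\ \ (0<|t|\le\pi). \tag{6}
$$

As in [13], Itô's product formula applied to each term of $Q_N$ gives

$$
\begin{aligned}
R_N(X,Y)(k)={}&\int_0^{2\pi}\Big(\int_{(0,u)}D_N(t-u)\,dX_t\Big)e^{-\mathrm iku}\,dY_u\\
&+\int_0^{2\pi}\Big(\int_{(0,t)}D_N(t-u)e^{-\mathrm iku}\,dY_u\Big)dX_t .
\end{aligned} \tag{7}
$$

We may assume that $c$ is a positive integer. The Cauchy–Schwarz inequality then gives

$$
\max_{|k|\le cN}|Q_N(X,Y)(k)|\le\sqrt{c+1}\,\|X\|_N\,\|Y\|_{(c+1)N}. \tag{8}
$$

Finally, let $Z$ be a continuous local martingale with $Z_0=0$, let $T$ be a bounded stopping time, and let $a>0$. Integrating $E\exp(\lambda Z_T-\lambda^2\langle Z\rangle_T/2)\le1$ against the $N(0,1/a)$ law of $\lambda$ (the method of mixtures, see [4]) gives

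$$
E\Big[\Big(1+\frac{\langle Z\rangle_T}a\Big)^{-1/2}\exp\frac{Z_T^2}{2(a+\langle Z\rangle_T)}\Big]\le1. \tag{9}
$$

PROOF OF LEMMA 2.3. Let $n=n(N)$, $h=2\pi2^{-n}$ and $X_l(u):=X_{lh+u}-X_{lh}$. Put $F_u(s):=\sum_{l<2^n}e^{-\mathrm islh}X_l(u)$. Splitting (2) over the dyadic intervals gives

$$
\widehat X(s)=e^{-\mathrm ish}F_h(s)+\mathrm is\int_0^he^{-\mathrm isu}F_u(s)\,du .
$$

The integers $|s|\le N$ are distinct modulo $2^n$. The discrete Parseval identity therefore gives $\sum_{|s|\le N}|F_u(s)|^2\le2^nV_n(X)$ for $0\le u\le h$. By Minkowski's inequality,

$$
(2N+1)\|X\|_N^2\le(1+Nh)^2\,2^nV_n(X).
$$

It remains to note that $Nh\le\pi$ and $2^n<2(2N+1)$. □

PROOF OF THEOREM 2.4. Let $B$ be a Brownian motion in some filtration. We use the notation $V_{\mathcal S}(B)$ also when $\mathcal S$ is a finite nondecreasing sequence of stopping times.

*Step 1: one interval.* Let $u\le1$ be a stopping time and $y:=\sup_{t\le u}B_t^2$. We claim that

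$$
E\,e^{y/32-u}\le1. \tag{10}
$$

By (9) with $a=1$,

$$
E\big[(1+u)^{-1/2}(e^{B_u^2/4}-1)\big]\le E\big[1-(1+u)^{-1/2}\big]\le\tfrac12Eu .
$$

Hence $E(e^{B_u^2/4}-1)\le Eu$. Doob's inequality gives $Ey^r\le4EB_u^{2r}$ for all integers $r\ge1$, so $E(e^{y/4}-1)\le4Eu$. By convexity, $E(e^{y/32}-1)\le\frac12Eu$. Since $e^{y/32-u}\le1-u/2+(e^{y/32}-1)$, we obtain (10). The same argument applies conditionally on the initial $\sigma$-field.

*Step 2: horizon one.* Let $\mathcal S_1,\dots,\mathcal S_L$ be sequences of stopping times in $[0,1]$. We show that

$$
\Big\|\max_{l\le L}V_{\mathcal S_l}(B)\Big\|_{L^2(P)}\le C\,\mathrm{Log}_3L. \tag{11}
$$

Let $m\ge2$ be the least integer with $2^m\ge\log L$, and set $\delta=2^{-m}$. Write $V_{\mathcal S_l}(B)=V_l'+V_l''$, where $V_l'$ collects the intervals of length at most $\delta$.

For consecutive times $S_i\le S_{i+1}$ of $\mathcal S_l$ put

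$$
u_i=\min\Big(1,\frac{S_{i+1}-S_i}\delta\Big),\qquad y_i=\frac1\delta\sup_{t\le\delta u_i}|B_{S_i+t}-B_{S_i}|^2 .
$$

By the strong Markov property, scaling and (10), successive conditioning gives $E\exp\sum_i(y_i/32-u_i)\le1$. Now $V_l'\le\delta\sum y_i$, $\sum u_i\le1/\delta$ and $L\le e^{1/\delta}$. For $z\ge64$ it follows that

$$
P\Big(\max_lV_l'>z\Big)\le L\,e^{(1-z/32)/\delta}\le e^{2-z/32}.
$$

Thus $\|\max_lV_l'\|_{L^2(P)}\le C$.

An interval $I=[S,S']$ counted in $V_l''$ satisfies $2^{-r}<|I|\le2^{1-r}$ for some $1\le r\le m$. It lies in $J_{r,i}:=[i2^{-r},(i+3)2^{-r}]$, where $i=\lfloor2^rS\rfloor<2^r$. Distinct such intervals of $\mathcal S_l$ give distinct pairs $(r,i)$.

Let $\omega_{r,i}$ be $2^r$ times the squared oscillation of $B$ on $J_{r,i}$. For any $z>0$, the contribution of $I$ is at most $z|I|+2^{-r}(\omega_{r,i}-z)^+$. Therefore

$$
\max_lV_l''\le z+\sum_{r=1}^m\sum_{i<2^r}2^{-r}(\omega_{r,i}-z)^+ .
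$$

The variables $\omega_{r,i}$ share one law, which has an exponential tail. So the right side has $L^2$ norm at most $z+Cme^{-z/C}$. Taking $z=C\log m$ proves (11), because $\log m\le C\,\mathrm{Log}_3L$.

*Step 3: a random horizon.* Suppose that all the stopping times are bounded by a stopping time $T$ with $ET<\infty$. For $j\in\mathbf Z$ put

$$
B^{(j)}_t=B_{(t\vee2^j)\wedge2^{j+1}}-B_{2^j},\qquad \xi_j=2^{-j/2}\max_lV_{\mathcal S_l}(B^{(j)})^{1/2}.
$$

Then $B=\sum_jB^{(j)}$ locally uniformly, and $\xi_j=0$ on $\{T\le2^j\}$. Apply (11) conditionally on $\{T>2^j\}$, after clipping the stopping times to $[2^j,2^{j+1}]$ and rescaling. This gives

$$
E\xi_j^4\le C(\mathrm{Log}_3L)^2P(T>2^j).
$$

By the triangle and Hölder inequalities,

$$
\max_lV_{\mathcal S_l}(B)^{1/2}\le\sum_{2^j<T}2^{j/2}\xi_j\le\Big(\sum_{2^j<T}2^{j/3}\Big)^{3/4}\Big(\sum_j2^j\xi_j^4\Big)^{1/4}\le CT^{1/4}\Big(\sum_j2^j\xi_j^4\Big)^{1/4}.
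$$

Square, apply the Cauchy–Schwarz inequality and use $\sum_j2^jP(T>2^j)\le2ET$. We obtain $E\max_lV_{\mathcal S_l}(B)\le C\,\mathrm{Log}_3(L)\,ET$.

*Step 4: general martingales.* We use the Skorokhod embedding [9, Theorem A.1]: a square integrable martingale $(Z_i)_{0\le i\le r}$ with $Z_0=0$ has the law of $(B_{T_i})_{0\le i\le r}$, for a Brownian motion $B$ and stopping times $0=T_0\le\dots\le T_r$ with $ET_r=EZ_r^2$.

Apply it to the restriction of $M$ to a finite set $F$ containing every $\mathcal S_l$. Step 3 gives the theorem with the suprema in $V_{\mathcal S_l}(M)$ restricted to $F$. Let $F$ increase to a dense set. Right continuity and monotone convergence complete the proof. □

PROOF OF THEOREM 2.1. By stopping, we may assume that $\int_0^{2\pi}v^i\,\mathrm{Log}_4(v^i)\,dt$ is bounded by a constant. The martingales $M^i$ are then square integrable.

*Step 1: bounded density.* Let $Y$ be a square integrable martingale with $Y_0=0$ and $d\langle Y\rangle\le\lambda\,dt$. By (6), (7) and two applications of the Itô isometry,

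$$
E\big|\,\|Y\|_N^2-[Y]_{2\pi}\big|^2\le C\lambda^2/N. \tag{12}
$$

We also claim that

$$
V_n(Y)\le[Y]_{2\pi}+5\langle Y\rangle_{2\pi}+\zeta_n,\qquad\text{with }E\zeta_n^2\le C\lambda^22^{-n}. \tag{13}
$$

Let $h=2\pi2^{-n}$, $Y_l(u)=Y_{lh+u}-Y_{lh}$ and $O_l=\sup_{u\le h}|Y_l(u)^2-[Y_l]_u|$. Since $Y_l^2-[Y_l]=2\int Y_l(u-)\,dY_l(u)$, Doob's inequality gives $EO_l^2\le16\lambda^2h^2$. Since $O_l\le\sup Y_l^2+[Y_l]_h$, it also shows that $z_l:=O_l-5\langle Y_l\rangle_h$ satisfies $E[z_l\mid\mathcal G_{lh}]\le0$. Finally $\sup Y_l^2\le[Y_l]_h+O_l$. So (13) holds with the sum of orthogonal terms $\zeta_n=\sum_l(z_l-E[z_l\mid\mathcal G_{lh}])$.

*Step 2: frequency zero.* Let $M$ be any square integrable martingale with $M_0=0$, $d\langle M\rangle=v\,dt$ and $E\int v\,\mathrm{Log}_4(v)\,dt<\infty$. We prove that

$$
V^*(M)<\infty\quad\text{and}\quad\|M\|_N^2\to[M]_{2\pi}\qquad\text{a.s.} \tag{14}
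$$

For $j\ge1$ define $\lambda_j$ by $\mathrm{Log}_4\lambda_j=2^j$, and set

$$
M_j=\int1_{\{v\le\lambda_j\}}\,dM,\qquad M_j'=M-M_j .
$$

For large $n$ let $j(n)$ be determined by $\lambda_{j(n)}\le2^{n/4}<\lambda_{j(n)+1}$. At most $6\log\lambda_{j+1}$ integers $n$ have $j(n)=j$, and $\mathrm{Log}_3(6\log\lambda_{j+1})\le C2^j$. Theorem 2.4 yields

$$
\sum_jE\max_{n:\,j(n)=j}V_n(M_j')\le C\,E\int_0^{2\pi}v_t\sum_{j:\,\lambda_j<v_t}2^j\,dt\le C\,E\int_0^{2\pi}v_t\,\mathrm{Log}_4(v_t)\,dt<\infty .
$$

Hence

$$
V_n(M'_{j(n)})\to0\quad\text{a.s.} \tag{15}
$$

Apply (13) to $Y=M_{j(n)}$. The brackets of $Y$ are dominated by those of $M$, and $E\zeta_n^2\le C2^{-n/2}$ is summable. Together with (15), this proves $V^*(M)<\infty$.

Now write $j=j(n(N))$, so that $\lambda_j^2\le C\sqrt N$. For $Y=M_j$ the bound (12) is summable along $N=r^4$, $r\in\mathbf N$. Also $[M_j]_{2\pi}\uparrow[M]_{2\pi}$, and $\|M'_j\|_N\to0$ by Lemma 2.3 and (15). Thus $\|M\|_{r^4}^2\to[M]_{2\pi}$ almost surely. As $(2N+1)\|M\|_N^2$ is nondecreasing in $N$ and $(r+1)^4/r^4\to1$, the full sequence converges. This proves (14).

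Since $V^*(A^i)$ is at most the squared total variation of $A^i$, (14) and Lemma 2.3 also give

$$
V^*(p^i)<\infty\quad\text{and}\quad\sup_N\|p^i\|_N<\infty\qquad\text{a.s.} \tag{16}
$$

*Step 3: a dense class.* We prove the theorem for processes $G+Y$ and $G'+Y'$, where $G,G'$ have finite variation and $Y,Y'$ are continuous martingales with bounded bracket densities. By bilinearity there are three kinds of terms.

For the finite variation parts we argue as in Wiener's lemma on the atoms of a measure:

$$
\sup_k|R_N(G,G')(k)|\le\iint_{t\ne u}|D_N(t-u)|\,|dG_t|\,|dG'_u|\to0 .
$$

This holds by dominated convergence, since distinct points of $(0,2\pi]$ are distinct modulo $2\pi$.

For the martingale parts, apply the Burkholder–Davis–Gundy inequality to the outer and then to the inner integrals in (7). With (6) this gives $E|R_N(Y,Y')(k)|^8\le CN^{-4}$, which is summable over $N$ and $|k|\le cN$.

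For the mixed terms the bracket vanishes. Consider the trigonometric polynomial

$$
P_{N,k}(t):=\int_0^{2\pi}D_N(t-u)e^{-\mathrm iku}\,dY_u .
$$

Then $Q_N(G,Y)(k)=\int P_{N,k}\,dG$ and $Q_N(Y,G)(k)=\int e^{-\mathrm ikt}P_{N,0}(t)\,dG_t$, for any $G$ of finite variation. The polynomial $P_{N,k}^4$ has at most $8N+1$ frequencies, so

$$
E\sup_t|P_{N,k}(t)|^8\le\frac{8N+1}{2\pi}\int_0^{2\pi}E|P_{N,k}(t)|^8\,dt\le CN^{-3}.
$$

This is again summable over $N$ and $|k|\le cN$. The same holds with $Y'$ in place of $Y$.

*Step 4: approximation.* Let $M=M^i$ have continuous martingale part $M^c$. For $m\in\mathbf N$ set $Y=\int1_{\{v^i\le m\}}\,dM^c$, and let $J$ be the compensated sum of the jumps of $M$ of modulus greater than $1/m$. Then $J$ has finite variation. Since $\langle M\rangle$ is continuous, $M$ is quasi-left-continuous and the compensator is continuous [10, Chapter I]. The martingale $Z^i_m:=M-Y-J$ therefore has bracket

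$$
[Z^i_m]=\int1_{\{v^i>m\}}\,d\langle M^c\rangle+\sum(\Delta M)^21_{\{|\Delta M|\le1/m\}} .
$$

In particular $[Z_m^i]_{2\pi}\to0$ almost surely as $m\to\infty$. As $[M]-[Z_m^i]$ is nondecreasing, $d\langle Z^i_m\rangle\le v^i\,dt$, and (14) applies to $Z_m^i$. Now

$$
R_N(p^i,p^j)=R_N(p^i-Z^i_m,\,p^j-Z^j_m)+R_N(p^i,Z^j_m)+R_N(Z^i_m,p^j)-R_N(Z^i_m,Z^j_m).
$$

By Step 3 the first term tends to zero uniformly in $|k|\le cN$. By (8), (14) and the Kunita–Watanabe inequality,

$$
\limsup_N\max_{|k|\le cN}|R_N(p^i,Z^j_m)(k)|\le\Big(\sqrt{c+1}\,\sup_N\|p^i\|_N+[p^i]_{2\pi}^{1/2}\Big)[Z^j_m]_{2\pi}^{1/2}.
$$

The last two terms are bounded in the same way. Let $m\to\infty$ and use (16). □

PROOF OF LEMMA 2.5. For $d=0$ take $\Theta_0=1$ and $\theta=0$. For $d\ge1$ split $g$ into its halves $g',g''$, so that

$$
U_d(g)=\max\Big\{\Big(\sum_ig_i\Big)^2,\ U_{d-1}(g')+U_{d-1}(g'')\Big\}.
$$

Let $(\ell',\theta')$ and $(\ell'',\theta'')$ be given by induction for the two halves, and put $\Theta=\Theta_{d-1}$. Assign the label $1+\Theta\ell'_i$ to the gaps of the left half, the label $1$ to the middle gap, and the label $1+\Theta\theta'+\ell''_i$ to the gaps of the right half. Each label depends only on the coordinates preceding its gap, because $\theta'$ depends only on $g'$.

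If the first term attains the maximum, take $\theta=0$, which makes no cut. Otherwise take $\theta=1+\Theta\theta'+\theta''$. The middle gap is then cut. A left gap is cut exactly when $\ell_i'\le\theta'$, since $0\le\theta''<\Theta$. A right gap is cut exactly when $\ell_i''\le\theta''$.

All labels and thresholds are at most $\Theta^2$, so we may take $\Theta_d=\Theta^2+1$. By induction, $\Theta_d\le2^{2^d}-1$. □

For Theorem 2.2 we first build one block of volatility. Given $d\ge1$, put

$$
K=2^d,\qquad\beta=K^3,\qquad\bar N=\beta^{\,2^{K+1}}.
$$

For large $x$ let $d=d(x)$ be the largest integer for which $\bar N^2\le x$. Taking logarithms four times shows that

$$
\log d(x)\sim\mathrm{Log}_4x\qquad(x\to\infty). \tag{17}
$$

LEMMA 6.1. *There is a function $\kappa(x)$, tending to $0$ as $x\to\infty$, with the following property for all large $x$, all $a\in[1,2]$ and all $\varepsilon\in(0,1]$. There is a predictable $\sigma$, equal to $\sqrt x$ on a random subset of $(a,a+2K^{-5}]$ of length $\varepsilon/x$ and to zero elsewhere, such that $Y=\int\sigma\,dW$ satisfies*

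$$
P\Big(\max_{N\le\bar N}\|Y\|_N\ge\tfrac14\sqrt{\varepsilon\log d}\Big)\ge1-\kappa(x).
$$

PROOF. Let $\eta=\varepsilon/(Kx)$, so that $\eta\le\bar N^{-2}$. With the labels of Lemma 2.5 define recursively

$$
\tau_1=a,\qquad g_i=\frac{W_{\tau_i+\eta}-W_{\tau_i}}{\sqrt\eta},\qquad\tau_{i+1}=\tau_i+\eta+\beta^{-2\ell_i(g_1,\dots,g_i)}.
$$

The $\tau_i$ are stopping times. By the strong Markov property, $g_1,\dots,g_K$ are independent standard normal variables. Put $\sigma=\sqrt x\sum_{i\le K}1_{(\tau_i,\tau_i+\eta]}$. Its support is as required, since $K(\eta+\beta^{-2})\le2K^{-5}$.

We first show that

$$
P\big(U_d(g)\ge\tfrac14K\log d\big)\to1, \tag{18}
$$

which is a dyadic version of the lower bound of [16]. Call a dyadic block $J$ good if $(\sum_{i\in J}g_i)^2\ge\frac12|J|\log d$. Fix an index, and let $J_0\subset\dots\subset J_d$ be the dyadic blocks containing it. The sum over $J_r$ is the sum over $J_{r-1}$ plus $\sqrt{|J_r|/2}$ times a standard normal variable independent of the earlier sums. If this variable has the sign of the sum over $J_{r-1}$ and modulus at least $\sqrt{\log d}$, then $J_r$ is good.

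So the index lies in no good block with probability at most $(1-\chi_d)^d$, where $\chi_d=P(g_1\ge\sqrt{\log d})$. This tends to zero because $d\chi_d\to\infty$. By Markov's inequality, good blocks cover at least $K/2$ indices with probability tending to one. The maximal good blocks, completed by singletons, form a partition that proves (18).

Next consider the step function $G=\sqrt{\varepsilon/K}\sum_ig_i1_{[\tau_i,2\pi]}$ and the random cut-off $N=\beta^{2\theta(g)+1}\le\bar N$. Let $i<j$.

If $i$ and $j$ lie in the same block of the partition of Lemma 2.5, every label between them is at least $\theta+1$. Then $\tau_j-\tau_i\le2K\beta^{-2\theta-2}$, and (6) gives $|1-D_N(\tau_j-\tau_i)|\le2K^{-2}$.

If they lie in different blocks, some label between them is at most $\theta$. Then $\beta^{-2\theta}\le\tau_j-\tau_i\le\pi$, and (6) gives $|D_N(\tau_j-\tau_i)|\le2/\beta\le2K^{-2}$.

Since $(\sum|g_i|)^2\le K\sum g_i^2\le KU_d(g)$, it follows that

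$$
\|G\|_N^2=\frac\varepsilon K\sum_{i,j}g_ig_jD_N(\tau_i-\tau_j)\ge\frac\varepsilon K\Big(1-\frac2K\Big)U_d(g).
$$

For $K\ge4$ this is at least $\frac18\varepsilon\log d$ on the event in (18).

Finally,

$$
\widehat Y(s)-\widehat G(s)=\sqrt x\sum_i\int_{\tau_i}^{\tau_i+\eta}(e^{-\mathrm ist}-e^{-\mathrm is\tau_i})\,dW_t
$$

has second moment at most $s^2\eta^2\varepsilon$. Summing over $|s|\le\bar N$ gives $E\max_{N\le\bar N}\|Y-G\|_N^2\le3\varepsilon/\bar N$. As $8^{-1/2}>\frac14$, Markov's inequality finishes the proof, with bounds independent of $a$ and $\varepsilon$. □

REMARK 6.2. Take $\varepsilon=1$ and $x=2^L$ in Lemma 6.1. For large $L$ we have $n(\bar N)\le L$. By Lemma 2.3 and (17), $E\max_{n\le L}V_n(Y)\ge C^{-1}\mathrm{Log}_3L$, while $EY_{2\pi}^2=1$. So the order in Theorem 2.4 is optimal.

PROOF OF THEOREM 2.2. We choose blocks $\sigma_j,Y_j$ from Lemma 6.1 inductively. Their parameters are $a_j,\varepsilon_j,x_j$, with associated quantities $d_j,K_j,\bar N_j$. Set $a_1=1$ and $a_{j+1}=a_j+2K_j^{-5}$, and by convention $d_0=\bar N_0=1$.

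Suppose that $j-1$ blocks have been chosen. Their sum $X_{j-1}=Y_1+\dots+Y_{j-1}$ has bounded volatility. By Theorem 2.1 there is $H_j\ge0$ with

$$
P\Big(\sup_N\|X_{j-1}\|_N>H_j\Big)\le2^{-j}.
$$

Put $\varepsilon(x)=16(H_j+j+1)^2/\log d(x)$. Then $\varepsilon(x)\to0$, and $\liminf\varepsilon(x)\Phi(x)/x=0$ by (3) and (17). We can therefore choose $x_j$, with $\varepsilon_j=\varepsilon(x_j)$, such that

$$
d_j>d_{j-1},\qquad\kappa(x_j)\le2^{-j},\qquad\varepsilon_j\Big(1+\frac{\Phi(x_j)}{x_j}\Big)\le\frac{2^{-j}}{3\bar N_{j-1}}. \tag{19}
$$

The points $a_j$ increase to a limit $a_\infty<2$, and $a_\infty-a_j\le4K_j^{-5}$.

Let $\sigma=\sum_j\sigma_j$ and $p=\int\sigma\,dW$. The blocks have disjoint supports, so (19) gives $\int(\sigma^2+\Phi(\sigma^2))\,dt\le1$. It also gives

$$
E\max_{N\le\bar N_j}\|p-X_j\|_N^2\le(2\bar N_j+1)\sum_{i>j}\varepsilon_i\le2^{-j}.
$$

Hence, with probability at least $1-3\cdot2^{-j}$, some $N\le\bar N_j$ satisfies

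$$
\|p\|_N\ge\|Y_j\|_N-\|X_{j-1}\|_N-\|p-X_j\|_N\ge(H_j+j+1)-H_j-1=j .
$$

Thus $\limsup_N\|p\|_N=\infty$ almost surely, which settles $k=0$.

For general $k$ let $Z=\int(e^{-\mathrm ikt}-e^{-\mathrm ika_\infty})\,dp_t$. Then $\widehat p(k-s)=e^{-\mathrm ika_\infty}\widehat p(-s)+\widehat Z(-s)$, and so

$$
|Q_N(p,p)(k)|\ge\|p\|_N\big(\|p\|_N-\|\mathrm{Re}\,Z\|_N-\|\mathrm{Im}\,Z\|_N\big).
$$

On the $j$th block, the bracket densities of $\mathrm{Re}\,Z$ and $\mathrm{Im}\,Z$ are at most $\min(4,16k^2K_j^{-10})\,\sigma^2$. By (17), $\sum_jK_j^{-10}\,\mathrm{Log}_4(4x_j)<\infty$, so both processes satisfy (L). By Theorem 2.1 their seminorms are bounded in $N$, and the conclusion follows. □

PROOF OF LEMMA 3.1. By (2) and Bessel's inequality,

$$
\|X^{\mathcal S}-X\|_N^2\le\pi N\int_0^{2\pi}|X^{\mathcal S}_t-X_t|^2\,dt .
$$

We may assume $\rho\le2\pi$. Choose $n\ge0$ with $h=2\pi2^{-n}\in[\rho,2\rho)$. Let $o_l=\sup_{0\le u\le h}|X_{lh+u}-X_{lh}|$ for $l<2^n$, and $o_{2^n}=0$. If $t$ lies in the $l$th dyadic interval, the next point of $\mathcal S$ lies in that interval or the following one. Hence $|X_t^{\mathcal S}-X_t|\le2o_l+o_{l+1}$, and the integral is at most $9hV_n(X)\le18\rho V^*(X)$. □

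PROOF OF THEOREM 3.2. With $X=p^1$ and $Y=p^2$ we have

$$
Q_N(X^{\mathcal S},Y^{\mathcal T})-Q_N(X,Y)=Q_N(X^{\mathcal S}-X,\,Y^{\mathcal T})+Q_N(X,\,Y^{\mathcal T}-Y).
$$

When $N\rho\le1$, inequality (8) and Lemmas 2.3 and 3.1 give (4) with $\Gamma=C(V^*(p^1)V^*(p^2))^{1/2}$, where $C$ depends only on $c$. This variable is finite by (16). The second assertion follows from Theorem 2.1. □

PROOF OF THEOREM 4.1. Let $v=\Sigma^{11}+\Sigma^{22}$ and $q'=1/\gamma\ge2$. By stopping the martingale parts $M^i$, we may assume that $\int v^q\,dt\le C$. We use the exponential inequality

$$
P(|Z_T|>z,\ \langle Z\rangle_T\le y)\le2e^{-z^2/(2y)}
$$

for continuous local martingales starting at zero.

Together with the Borel–Cantelli lemma, it gives $\max_{|s|\le N+N^r}|\widehat{M^i}(s)|=O(\sqrt{\log N})$ almost surely. The Fourier coefficients of the drift are square summable. By the Cauchy–Schwarz inequality, the terms of $Q_N$ that contain a drift factor are $O(\sqrt{N^{-1}\log N})$, uniformly in $|k|\le N^r$. We may therefore suppose $b=0$.

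The real and imaginary parts of the two integrals in (7) have the form

$$
I=\int_0^{2\pi}\xi(t)\phi(t)\,dM'_t,\qquad\xi(t)=\int_0^tD_N(t-u)\psi(u)\,dM''_u,
$$

where $M',M''\in\{M^1,M^2\}$ and $\phi,\psi$ are real, deterministic and bounded by one. Put

$$
w(t)=\frac1N+\int_0^{2\pi}D_N^2(t-u)v_u\,du\le C,\qquad\zeta(t)=\frac{\xi(t)^2}{w(t)}.
$$

For each fixed $t$, (9) with $a=1/N$ gives $Ee^{\zeta(t)/2}\le C\sqrt N$. Let $\Lambda\ge1$, $N\ge3$ and $z=\Lambda\log N$. Then $E((\zeta(t)-z)^+)^{q'}\le CN^{(1-\Lambda)/2}$. By Markov's inequality,

$$
\|(\zeta-z)^+\|_{L^{q'}[0,2\pi]}\le1/N
$$

outside an event of probability at most $CN^{q'+(1-\Lambda)/2}$.

Young's convolution inequality on the circle and (6) give

$$
\int_0^{2\pi}wv\,dt\le\frac CN+\|D_N^2\|_{L^{q'/2}}\|v\|_{L^q}^2\le CN^{-2\gamma}.
$$

Outside the exceptional event, the bracket of $I$ is thus at most

$$
\int_0^{2\pi}\zeta wv\,dt\le z\int_0^{2\pi}wv\,dt+C\|v\|_{L^q}\|(\zeta-z)^+\|_{L^{q'}}\le C_1\Lambda N^{-2\gamma}\log N .
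$$

The exponential inequality now gives, uniformly in $k$,

$$
P\big(|I|>\sqrt{C_1}\,\Lambda N^{-\gamma}\log N\big)\le2N^{-\Lambda/2}+CN^{q'+(1-\Lambda)/2}.
$$

For $\Lambda>2(q'+r)+3$ this is summable over $N$ and $|k|\le N^r$. The Borel–Cantelli lemma completes the proof. □
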